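\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbR{\mathbb R}
\newcommand\dd{\,\mathrm{d}}
\newcommand\one{\mathbf 1}

\title[The QuickQuant density theorem]{A short proof of the density theorem for {\tt QuickQuant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{{\tt QuickQuant}, {\tt QuickSelect}, monotone coupling, densities, Lipschitz continuity, tails, large deviations}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fill and Hung that the limiting normalized cost of finding the $t$th quantile with {\tt QuickQuant} has a bounded density which is positive and Lipschitz continuous in the interior of its support, and that the density and the survival function both decay as $\exp[-x\ln x-x\ln\ln x+O(x)]$. The proof rests on a pathwise monotonicity: enlarging the interval to be searched raises the cost by at least the added length. It lowers the bound on the density from $10$ to $2$. It also gives, for $0<t<1$, the Lipschitz constant $4/[t(1-t)]$, which has the correct order, and it makes the tail asymptotics of the density uniform in~$t$.
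\end{abstract}

\maketitle

\section{Introduction and summary}
\label{S:intro}

\subsection{Introduction}

Hoare's algorithm {\tt QuickSelect}~\cite{Hoare} finds the key of rank $m$ among $n$ keys. It compares a random pivot with all the other keys, discards the side that cannot contain the target, and repeats. Write $C_{n,m}$ for the number of comparisons. When $m_n/n\to t\in[0,1]$ the algorithm is known as {\tt QuickQuant}, and Gr\"ubel and R\"osler~\cite{GR} showed that $n^{-1}C_{n,m_n}$ then converges in law to a random variable $Z(t)$.

We construct $Z(t)$ as Fill and Nakama~\cite{FN} do. Let the \emph{keys} $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Begin with the interval $(L_0,R_0):=(0,1)$ and read the keys in order. The next key to fall in the current interval $(L_{k-1},R_{k-1})$ is the $k$th \emph{pivot} $P_k$, and the current interval becomes
\[
(L_k,R_k):=\begin{cases}(P_k,R_{k-1})&\text{if }P_k\le t,\\ (L_{k-1},P_k)&\text{if }P_k>t.\end{cases}
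\]
With $\Delta_k\equiv\Delta_k(t):=R_k-L_k$, put
\[
Z(t):=\sum_{k\ge0}\Delta_k,\qquad J(t):=Z(t)-1,\qquad F_t(x):=\P(J(t)\le x).
\]
These random variables are jointly measurable in $t$ and the keys. Three facts follow directly from the construction.

\begin{itemize}
\item \emph{Symmetry.} Reflecting the keys shows that $Z(t)$ and $Z(1-t)$ have the same law.
\item \emph{Restarting.} Given $P_1,\dots,P_k$, the later keys that fall in $(L_k,R_k)$ are independent and uniform there. So the rest of the search is a copy, scaled by $\Delta_k$, of the search for $t':=(t-L_k)/\Delta_k$. In particular, $\Delta_k^{-1}\sum_{j\ge k}\Delta_j$ has the conditional law of $Z(t')$.
\item \emph{First step.} The length $\Delta_1$ has density $\one(s>t)+\one(s>1-t)\le2$ on $(0,1)$ and mean $\frac12+t(1-t)\le\frac34$. Restarting gives $\E\Delta_k\le(3/4)^k$, so $\E Z(t)\le4$.
\end{itemize}

Hwang and Tsai~\cite{HT} identified $F_0=F_1$ as the Dickman distribution. Devroye~\cite{Dev01} found a bounded Lipschitz density for the limiting cost in the worst case over all ranks, and P{\l}echa~\cite{Ple} has recently studied the right tail of that variable.

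Fill and Hung~\cite{FH} established the regularity and the tail behavior of $F_t$ for general~$t$, and theirs is the only earlier proof we know. They condition on $(L_3,R_3)$ and compute the conditional density of $\Delta_1+\Delta_2$ from the eight left--right patterns of the first three pivots. They then estimate the resulting pieces separately. For Lipschitz continuity each piece is split further into cases and subcases, which take up a long subsection and an appendix.

We proceed in the opposite order. First we prove, without any formula for the density, that every $F_t$ is Lipschitz with constant~$2$. Conditioning on two pivots then expresses the density through the laws of the variables $Z(w)$, $0<w<1$, in just two integrals and their mirror images. These inherit Lipschitz continuity from the distribution functions $F_w$.

\subsection{Summary}

Our goal is the following theorem.

\begin{theorem}
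\label{T:main}
For every $t\in[0,1]$ the random variable $J(t)$ has a density $f_t$ with the following properties.
\begin{enumerate}
\item[(a)] $f_t\le2$.
\item[(b)] $f_t(x)>0$ for $x>\min\{t,1-t\}$, and $f_t(x)=0$ for $x<\min\{t,1-t\}$.
\item[(c)] If $0<t<1$, then $f_t$ is Lipschitz on $\bbR$ with constant $4/[t(1-t)]$. The density $f_0=f_1$ is Lipschitz on $[0,\infty)$ with constant $2$.
\item[(d)] As $x\to\infty$, uniformly for $t\in[0,1]$, both $f_t(x)$ and $1-F_t(x)$ are of the form
\[
\exp[-x\ln x-x\ln\ln x+O(x)].
\]
\end{enumerate}
\end{theorem}

The restriction to $[0,\infty)$ in (c) is necessary, because the Dickman density jumps at the origin. In~\cite{FH} the bound in (a) is $10$, the constant in (c) has order $t^{-1}\ln(1/t)$ as $t\downarrow0$, and uniformity in $t$ of the lower bound on $f_t$ in (d) is left open.

Section~\ref{S:bounded} contains the monotonicity argument, and Section~\ref{S:formula} the formula for $f_t$. Parts (a)--(c) are completed in Section~\ref{S:regular}, and part (d) is proved in Sections~\ref{S:upper}--\ref{S:lower}. No result from the literature on {\tt QuickSelect} is used in these proofs. Section~\ref{S:LD} recovers the application in~\cite{FH} to large deviations for finite~$n$, which needs a published rate of convergence. We do not revisit the supplementary results of~\cite{FH} on joint continuity and left-tail power series.

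Below, $|B|$ is the length of an interval $B$, and $\E[X;A]$ means $\E[X\one(A)]$.

\section{Existence and uniform boundedness of the densities}
\label{S:bounded}

This section obtains existence and boundedness together.

\begin{theorem}
\label{T:bounded}
For every $t\in[0,1]$ and every interval $B$,
\[
\P(J(t)\in B)\le2|B|.
\]
Equivalently, $J(t)$ has a density bounded by $2$.
\end{theorem}

Fix $t$, and discard the null event that some key equals $t$ or that $J(t)=\infty$. For $0\le l\le t\le r\le1$ with $l<r$, run the search for $t$ with the same keys but with initial interval $(l,r)$. Let $T(l,r)$ be the total length of the intervals it creates, the initial one excluded. Thus $T(0,1)=J(t)$.

\begin{lemma}
\label{L:monotone}
Enlarging the interval $(l,r)$ cannot decrease $T(l,r)$. In particular, $T(l,r)\le J(t)<\infty$.
\end{lemma}

\begin{proof}
Whether or not it is a pivot, a key $u<t$ changes the current left endpoint $L$ to $\max\{L,u\}$, and a key $u>t$ changes the current right endpoint $R$ to $\min\{R,u\}$. So if $K_i$ is the current interval after $i$ keys in the search begun from $(0,1)$, the current interval in the search begun from $(l,r)$ is $K_i\cap(l,r)$. Hence
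\[
T(l,r)=\sum_{i\ge1}\one\bigl(U_i\in K_{i-1}\cap(l,r)\bigr)\,\bigl|K_i\cap(l,r)\bigr|,
\]
and every term is monotone in the interval $(l,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bounded}]
Place one more independent uniform key $U_0$ in front of $U_1,U_2,\dots$. This shows that $J(t)$ has the law of $\Phi(U_0)$, where
\[
\Phi(u):=\begin{cases}1-u+T(u,1)&\text{if }0<u<t,\\ u+T(0,u)&\text{if }t<u<1.\end{cases}
\]
Condition on $U_1,U_2,\dots$, which determine $\Phi$. By Lemma~\ref{L:monotone},
\[
|\Phi(u)-\Phi(v)|\ge|u-v|
\]
whenever $u$ and $v$ lie on the same side of $t$. So $\Phi^{-1}(B)$ meets each side in a set of diameter at most $|B|$, and it contains $U_0$ with probability at most $2|B|$.
\end{proof}

\begin{remark}
Viewing the pivots as the records on the two sides of $t$ is classical; see Devroye~\cite{Dev88}. So is obtaining a density by conditioning on everything except one uniform variable, as in Tan and Hadjicostas~\cite{TH} and Dadoun and Neininger~\cite{DN}. The obstacle here is that the first pivot changes the relative position of $t$ as well as the scale of the remaining problem. Lemma~\ref{L:monotone} avoids this by not rescaling.
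\end{remark}

\section{Integral representation of the densities}
\label{S:formula}

We now select a version of the density, distinguishing whether the first two pivots fall on the same side of $t$ or on opposite sides. Fix $0<t<1$. For $0<w<1$ and $y\ge0$, put
\[
Y_w:=w+Z(w),\quad
\sigma_w:=\min\Bigl\{\frac{1-t}{w},\frac{t}{1-w}\Bigr\},\quad
\eta_w(y):=\frac{y}{Y_w(tY_w+wy)},
\]
and note that $Y_w\ge1$. With $\kappa_s(r):=r^{-1}\one(s<r<1)$, define
\begin{align}
p_t(x)&:=\int_t^1\E\kappa_s\bigl(x-sZ(t/s)\bigr)\dd s&&(x\in\bbR),\label{E:p}\\
q_t(t+y)&:=\int_0^1\E\bigl[\eta_w(y);\,y<\sigma_wY_w\bigr]\dd w&&(y\ge0),\label{E:q}
\end{align}
and set $q_t(x):=0$ for $x<t$. Both functions vanish on $(-\infty,t]$.

\begin{proposition}
\label{P:formula}
For $0<t<1$, a density of $J(t)$ is
\begin{equation}
\label{E:f}
f_t:=p_t+q_t+p_{1-t}+q_{1-t}.
\end{equation}
A density of $J(0)$ and of $J(1)$ is
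\begin{equation}
\label{E:f0}
f_0(x)=f_1(x):=\E\bigl[Z(0)^{-1};\,0\le x<Z(0)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Let $0<t<1$ and let $\varphi\ge0$ be a Borel function. Given $P_1=r>t$, we have $\Delta_1=r$, and $P_2$ is uniform on $(0,r)$. Restarting after two pivots gives
\begin{align*}
\E[\varphi(J(t));\,t<P_2<P_1]
&=\int_t^1\!\int_s^1\E\varphi\bigl(r+sZ(t/s)\bigr)\,\frac{\mathrm dr}{r}\dd s\\
&=\int\varphi(x)\,p_t(x)\dd x,
\end{align*}
by Tonelli's theorem and the substitution $x=r+sZ(t/s)$.

If instead $P_2=l<t$, write $r=t+ws$ and $l=t-(1-w)s$. This maps the region $\{0<w<1,\ 0<s<\sigma_w\}$ bijectively onto $\{0<l<t<r<1\}$, with $\mathrm dl\dd r=s\dd s\dd w$. The interval $(l,r)$ has length $s$, and $t$ has relative position $1-w$ in it. By restarting and symmetry, $J(t)$ has the conditional law of $r+sZ(w)=t+sY_w$. Therefore
\begin{align*}
\E[\varphi(J(t));\,P_2<t<P_1]
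&=\int_0^1\E\int_0^{\sigma_w}\varphi(t+sY_w)\,\frac{s}{t+ws}\dd s\dd w\\
&=\int_0^\infty\varphi(t+y)\,q_t(t+y)\dd y,
\end{align*}
where we substituted $y=sY_w$. By reflection, the event $\{P_1<t\}$ contributes $p_{1-t}+q_{1-t}$. This proves~\eqref{E:f}.

Finally, restarting after one pivot shows that $J(0)$ has the law of $UZ(0)$, with $U$ uniform on $(0,1)$ and independent of $Z(0)$. Conditioning on $Z(0)$ gives~\eqref{E:f0}.
\end{proof}

\begin{remark}
Both integrals occur in~\cite{FH}, after the density has been constructed there from three pivots. The first appears in the proof of their Lemma~3.6. The second, with essentially the same substitution, appears in the proofs of their Lemma~8.1 and Theorem~10.2. What we add is that, given Theorem~\ref{T:bounded}, these two integrals also yield Lipschitz continuity.
\end{remark}

\section{Positivity and Lipschitz continuity}
\label{S:regular}

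From here on, $f_t$ is the density given by Proposition~\ref{P:formula}.

\subsection{Positivity}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(b)}]
Each $Z(w)$ is unbounded. Indeed, we may take $w\le1/2$, and then $Z(w)>n/2$ on the event $\{1/2<U_n<\dots<U_1\}$, which has positive probability. Hence for $y>0$ the integrand in~\eqref{E:q} is positive for every $w$. So $q_t>0$ on $(t,\infty)$ and $q_{1-t}>0$ on $(1-t,\infty)$, while all four terms of~\eqref{E:f} vanish for $x\le\min\{t,1-t\}$. For $t\in\{0,1\}$, use~\eqref{E:f0} in the same way.
\end{proof}

\subsection{Lipschitz continuity}

\begin{lemma}
\label{L:Lipschitz}
For $0<t<1$, each of $p_t$ and $q_t$ is Lipschitz on $\bbR$ with constant $2/t$.
\end{lemma}

\begin{proof}
Let $G_s$ be the distribution function of $sZ(t/s)$. By Theorem~\ref{T:bounded} it is Lipschitz with constant $2/s$. Since $\kappa_s(r)=\int_0^{1/s}\one(s<r<\min\{1,1/v\})\dd v$, we have
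\[
p_t(x)=\int_t^1\!\int_0^{1/s}\bigl[G_s(x-s)-G_s(x-\min\{1,1/v\})\bigr]\dd v\dd s.
\]
When $x$ increases by $h>0$, each of the two values of $G_s$ increases by an amount in $[0,2h/s]$. So their difference changes by at most $2h/s$, and $p_t$ changes by at most $\int_t^12hs^{-2}\dd s\le2h/t$.

Since $q_t$ vanishes on $(-\infty,t]$, it remains to compare $q_t(t+y+h)$ with $q_t(t+y)$ for $y\ge0$ and $h>0$. The integrands in~\eqref{E:q} differ by
\[
\E\bigl[\eta_w(y+h)-\eta_w(y);\,y+h<\sigma_wY_w\bigr]
-\E\bigl[\eta_w(y);\,y<\sigma_wY_w\le y+h\bigr].
\]
The first expectation lies in $[0,h/t]$, because $\eta_w'(y)=t/(tY_w+wy)^2\in(0,1/t]$. On the event in the second, $0\le\eta_w(y)\le y/(tY_w)\le\sigma_w/t$, and by Theorem~\ref{T:bounded} that event has probability at most $2h/\sigma_w$. So the second expectation lies in $[0,2h/t]$. The difference is thus at most $2h/t$ in absolute value, and we integrate over $w$.
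\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(a)} and \textup{(c)}]
For $0<t<1$, Lemma~\ref{L:Lipschitz} and~\eqref{E:f} give the Lipschitz constant $4/t+4/(1-t)=4/[t(1-t)]$. Being continuous, $f_t$ satisfies the bound of Theorem~\ref{T:bounded} at every point. By~\eqref{E:f0} we have $f_0\le1$ and, for $x\ge0$ and $h>0$,
\[
0\le f_0(x)-f_0(x+h)\le\P(x<Z(0)\le x+h)\le2h.\qedhere
\]
\end{proof}

\begin{remark}
The order of the Lipschitz constant cannot be improved. For $0<t\le1/2$ we have $f_t(t)=0$, while monotone convergence and Jensen's inequality give
\[
\lim_{y\downarrow0}\frac{q_t(t+y)}{y}=\frac1t\int_0^1\E Y_w^{-2}\dd w\ge\frac1{25t}\ge\frac{1}{50\,t(1-t)}.
\]
This slope was computed in~\cite[Lemma~8.1]{FH}.
\end{remark}

\section{Right-tail upper bounds}
\label{S:upper}

In this section we bound both tails in terms of
\[
\psi(\theta):=\sup_{0\le t\le1}\E e^{\theta Z(t)}.
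\]

\begin{theorem}
\label{T:upper}
For $t\in[0,1]$, $\theta>0$, and $x\ge2$,
\begin{equation}
\label{E:decay}
1-F_t(x)\le\psi(\theta)e^{-\theta x},\qquad
f_t(x)<4\theta^{-1}e^{2\theta}\psi(\theta)e^{-\theta x}.
\end{equation}
For $x\ge e$, both $1-F_t(x)$ and $f_t(x)$ are at most $\exp[-x\ln x-x\ln\ln x+20x]$.
\end{theorem}

We first estimate $\psi$ by induction against an explicit majorant, a method used for {\tt QuickSort} by R\"osler~\cite{Ros} and Janson~\cite{Jan}. Our majorant is the moment generating function of a generalized Dickman distribution (see, e.g., Iksanov and Iksanov~\cite{II}), but we need only its differential equation.

\begin{lemma}
\label{L:mgf}
For $\theta>0$ we have $\psi(\theta)\le\exp(\theta+16\,\theta^{-1}e^\theta)$.
\end{lemma}

\begin{proof}
For $\theta\ge0$ let
\[
M(\theta):=\exp\Bigl(8\int_0^\theta\frac{e^u-1}{u}\dd u\Bigr)
=\exp\Bigl(8\sum_{k\ge1}\frac{\theta^k}{k\cdot k!}\Bigr).
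\]
This function is increasing and convex, with $M(0)=1$ and
\[
e^uM(u)=M(u)+\tfrac18uM'(u).
\]
Put $J_n(t):=\Delta_1+\dots+\Delta_n$. We claim that $\E e^{\theta J_n(t)}\le M(\theta)$ for all $t$ and all $\theta\ge0$. This is clear for $n=0$. If it holds for $n$, then restarting after one pivot gives
\begin{align*}
\E e^{\theta J_{n+1}(t)}
&\le\E\bigl[e^{\theta\Delta_1}M(\theta\Delta_1)\bigr]
=\E M(\theta\Delta_1)+\tfrac18\E\bigl[\theta\Delta_1M'(\theta\Delta_1)\bigr]\\
&\le1+\tfrac34[M(\theta)-1]+\tfrac14\int_0^1\theta M'(\theta s)\dd s=M(\theta).
\end{align*}
For the first term we used convexity and $\E\Delta_1\le3/4$. For the second we used that $\Delta_1\le1$ and that its density is at most $2$. This proves the claim, and letting $n\to\infty$ yields $\psi(\theta)\le e^\theta M(\theta)$. Finally, $k\cdot k!\ge(k+1)!/2$ gives $\ln M(\theta)\le16\,\theta^{-1}e^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
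Markov's inequality gives $\P(Z(w)>z)\le\psi(\theta)e^{-\theta z}$ for all $w$ and $z$. This proves the first bound in~\eqref{E:decay}. It also proves the second for $t\in\{0,1\}$, since $f_0(x)\le\P(Z(0)>x)$.

Let $0<t<1$. From $\kappa_s(r)\le s^{-2}\one(r<1)$ we get
\[
p_t(x)\le\psi(\theta)\int_0^1s^{-2}e^{-\theta(x-1)/s}\dd s
=\psi(\theta)\,\frac{e^{-\theta(x-1)}}{\theta(x-1)}.
\]
On the event in~\eqref{E:q} we have $(1-w)y<tY_w$ and $wy<(1-t)Y_w$. The first of these inequalities gives $\eta_w(y)\le1$, and their sum gives $y<Y_w$. With $y=x-t>x-1$, it follows that
\[
q_t(x)\le\int_0^1\P(Z(w)>x-1-w)\dd w\le\psi(\theta)\,e^{-\theta(x-1)}\,\frac{e^\theta-1}{\theta}.
\]
So each of the four terms of~\eqref{E:f} is less than $\theta^{-1}\psi(\theta)e^{-\theta(x-2)}$, which proves~\eqref{E:decay}.

For $x\ge e$ take $\theta=\ln x+\ln\ln x$. Then $1\le\theta\le x$ and $\theta^{-1}e^\theta\le x$. By Lemma~\ref{L:mgf}, both right-hand sides in~\eqref{E:decay} are at most $4e^{19x-\theta x}\le e^{20x-\theta x}$.
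\end{proof}

\section{Matching right-tail lower bounds}
\label{S:lower}

The next result, together with Theorem~\ref{T:upper}, proves Theorem~\ref{T:main}(d).

\begin{theorem}
\label{T:lower}
There are absolute constants $C,x_0>0$ such that, for all $t\in[0,1]$ and $x\ge x_0$, both $f_t(x)$ and $1-F_t(x)$ are at least $\exp[-x\ln x-x\ln\ln x-Cx]$.
\end{theorem}

We force slightly more than $x$ pivots to fall near an endpoint. This is the usual way to bound such survival functions from below; compare Goldie and Gr\"ubel~\cite{GG}, Janson~\cite{Jan}, and P{\l}echa~\cite{Ple}. To reach the density itself we add a crude local estimate.

\begin{lemma}
\label{L:box}
Let $g_n$ be the continuous density of the sum $S_n$ of $n\ge2$ independent uniform variables on $(0,1)$. Then $g_n(n\mu)\ge4^{-(n-1)}$ for $\mu\in[1/4,3/4]$.
\end{lemma}

\begin{proof}
Put $z_0=0$ and $z_n=n\mu$. Passing to partial sums, $g_n(n\mu)$ is the volume of the set of $(z_1,\dots,z_{n-1})$ with $0<z_k-z_{k-1}<1$ for $1\le k\le n$. This set contains the cube given by $|z_k-k\mu|<1/8$ for $1\le k\le n-1$.
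\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
By symmetry assume $t\le1/2$. Put
\[
n:=\Bigl\lceil x+\frac{x}{\ln x}\Bigr\rceil,\qquad
\epsilon:=\frac{2(n-x)}{n}\sim\frac2{\ln x},
\]
and take $x$ so large that $\epsilon\le1/4$ and $n-x\ge12$. The event
\[
A:=\{1-\epsilon<U_n<\dots<U_1\}\cap\{1/2<U_{n+1}<3/4\}
\]
has probability $\epsilon^n/(4\,n!)$. On $A$ the first $n+1$ keys are all pivots, with $\Delta_k=U_k$. Thus $J(t)=U_1+\dots+U_n+W$ on $A$, where $W:=\sum_{k>n}\Delta_k$ depends only on $U_{n+1},U_{n+2},\dots$.

Given $A$, the sum $U_1+\dots+U_n$ is independent of $W$. It has the law of $n-\epsilon S_n$, because sorting does not change a sum. Moreover $\E[W\mid A]\le\frac34\cdot4=3$, so $\P(W\le6\mid A)\ge1/2$. Keeping only the contribution of $A$ to the law of $J(t)$, we obtain
\[
f_t(y)\ge\frac{\P(A)}{\epsilon}\,\E\Bigl[g_n\Bigl(\frac{n+W-y}{\epsilon}\Bigr)\Bigm|A\Bigr]
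\]
for almost every $y>0$. Both sides are continuous on $(0,\infty)$, so the inequality holds at $y=x$. There the argument of $g_n$ is $n\mu$ with $\mu=\frac12+\frac{W}{2(n-x)}$, and $\mu\in[1/2,3/4]$ when $W\le6$. By Lemma~\ref{L:box},
\[
f_t(x)\ge\frac{\epsilon^{n-1}}{4\,n!}\cdot\frac12\cdot4^{-(n-1)}\ge\Bigl(\frac{\epsilon}{4n}\Bigr)^n.
\]
The right side does not involve $t$, and
\begin{align*}
n\ln(4n/\epsilon)&=\bigl[x+O(x/\ln x)\bigr]\bigl[\ln x+\ln\ln x+O(1)\bigr]\\
&=x\ln x+x\ln\ln x+O(x).
\end{align*}
This proves the bound on $f_t$. Integrating it over $[x,x+1]$ and increasing $C$ gives the bound on $1-F_t(x)$.
\end{proof}

\section{Right-tail large deviations for finite $n$}
\label{S:LD}

For completeness we deduce~\cite[Theorem~11.2]{FH}, following the argument given there. Fix $t\in[0,1]$ and ranks $1\le m_n\le n$ with $m_n/n\to t$, and put
\[
X_n:=n^{-1}C_{n,m_n},\qquad\delta_n:=|n^{-1}m_n-t|+n^{-1},\qquad\lambda_n:=\ln(1/\delta_n).
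\]
Like Fill and Hung, we use the Wasserstein bound of Kodaj and M\'ori~\cite[Corollary~3.1]{KM}: the variables $X_n$ and $Z(t)$ can be coupled so that
\begin{equation}
\label{E:KM}
\E|X_n-Z(t)|=O(\delta_n\lambda_n).
\end{equation}

\begin{theorem}
Let $c>1$ and $\omega_n\to\infty$, and put
\[
b_n:=\frac{\lambda_n}{2\ln\lambda_n}\Bigl(1-\frac{\omega_n}{\ln\lambda_n}\Bigr).
\]
As $n\to\infty$, uniformly for $c\le x\le b_n$,
\[
\P(X_n>x)=(1+o(1))\P(Z(t)>x)=\exp[-x\ln x-x\ln\ln x+O(x)].
\]
\end{theorem}

\begin{proof}
For every $h>0$, Theorem~\ref{T:bounded} and Markov's inequality give
\[
\sup_x\bigl|\P(X_n>x)-\P(Z(t)>x)\bigr|\le2h+h^{-1}\E|X_n-Z(t)|.
\]
Taking $h=(\delta_n\lambda_n)^{1/2}$ and using~\eqref{E:KM}, we see that the left side is $O(\lambda_n^{1/2}e^{-\lambda_n/2})$.

Decreasing $\omega_n$ only widens the range of $x$, so assume $\omega_n\le\frac12\ln\lambda_n$. Then $b_n\to\infty$, and $b_n\ln b_n\le\lambda_n$ for large $n$. For $x\le b_n$ and large $n$, Theorem~\ref{T:lower} now gives
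\[
\P(Z(t)>x)\ge1-F_t(b_n)\ge e^{-b_n(\ln\lambda_n+C)}
\ge\exp\Bigl[-\frac{\lambda_n}2+\frac{(\omega_n-C)\lambda_n}{2\ln\lambda_n}\Bigr].
\]
This is of larger order than $\lambda_n^{1/2}e^{-\lambda_n/2}$, which proves the first equality. Since $\P(Z(t)>x)=1-F_t(x-1)$, the second follows from Theorem~\ref{T:main}(d) for large $x$, and from Theorem~\ref{T:main}(b) for bounded $x\ge c$.
\end{proof}

\end{document}
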